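\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\C{{\mathbb C}}
\newcommand\LL{{\mathcal L}}
\newcommand\HH{{\mathcal H}}
\newcommand\cU{{\mathcal U}}
\newcommand\cC{{\mathcal C}}
\newcommand\cT{{\mathcal T}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\n{{\mathfrak n}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fS{{\mathfrak S}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\GF{{\mathrm{GF}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
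\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Finite presentation and cohomology of vector fields]
{Finite presentation and cohomology of Lie algebras of vector fields on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lie algebra $V$ of vector fields on a smooth affine variety is finitely presented and of type $FP_\infty$. We express its cohomology with coefficients in any differentiable $AV$-module through the cohomology of jets and a sequence of flat vector bundles on the variety. We also show that all Ext groups over $V$ between tensor products of holonomic $AV$-modules are finite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to show that the Lie algebra of vector fields on a smooth affine variety is given by finitely many generators and relations. The second is to find out how much of its homological algebra is visible to the sheaf of algebras constructed by Billig and Ingalls \cite{BI}.

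Let $X$ be a smooth irreducible affine variety of dimension $N\geq 1$ over $\C$, let $A$ be its algebra of functions, and let $V=\Der A$. An $AV$-module is a module over both $A$ and $V$ in which the Leibniz rule holds. It is \emph{differentiable} if the action of a vector field depends only on a jet of bounded order. By \cite{BI}, such a module is locally a $D$-module with a commuting action of a finite-dimensional Lie algebra. All $AV$-modules that are finitely generated over $A$ are differentiable \cite{BoR}.

An extension of two such modules in the category of $V$-modules need not carry an action of $A$, and a cochain of $V$ need not be a differential operator. Thus the local theory does not apply directly to $H^*(V,M)$ or to $\Ext^*_V(M,M')$. Throughout the paper these groups are formed from all cochains, with no continuity condition.

For smooth manifolds, continuous cohomology was studied by Gelfand and Fuks \cite{GF}, and with tensor coefficients by Tsujishita \cite{Ts}; see \cite{Fu}. In the algebraic setting, Hennion and Kapranov \cite{HK} computed $H^*(V)$ with trivial coefficients. For a differentiable module $M$, Billig and Dykes \cite{BD} introduced the cohomology $H^*_\GF(V,M)$ of the subcomplex of cochains that are differential operators, and computed it for tensor modules on varieties with uniformizing parameters. For the Witt algebra, Ecker and Schlichenmaier \cite{ES} studied the full adjoint cohomology in degrees up to three.

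Defining relations for $V$ are known when $X$ is an affine space \cite{LP}. For general $X$, finite generation of $V$ was conjectured in \cite{BB}. See \cite{Bo} and, for curves, \cite{BuI}, \cite{Ma} for recent work on $V$ through its behaviour at infinity. We claim no priority for finite generation. Our first theorem controls the relations and all higher syzygies.

\begin{theorem}\label{thm:fp}
The Lie algebra $V$ is finitely presented. It is of type $FP_\infty$, that is, the trivial module has a resolution by finitely generated free $\cU(V)$-modules. The same holds for every subalgebra of finite codimension in $V$.
\end{theorem}

The second theorem measures what is lost in passing to jets. We write $\LL=\Der\C[X_1,\dots,X_N]$, and $H_*(X)$ for singular homology with complex coefficients.

\begin{theorem}\label{thm:coh}
There are vector bundles $\HH^0=A,\HH^1,\HH^2,\dots$ of finite rank on $X$, with flat connections, such that for every differentiable $AV$-module $M$ there is a natural spectral sequence
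$$E_2^{pq}=H^p_\GF(V,\HH^q\otimes_A M)\ \Longrightarrow\ H^{p+q}(V,M).$$

(a) If $X$ has the homology of a point, then $\HH^q=0$ for all $q>0$.

(b) Otherwise let $b\leq N$ be the largest integer with $H_b(X)\neq0$. Then $\HH^q=0$ for $0<q\leq 2N-b$, and $\HH^{2N+1-b}$ has fibre $H_b(X)\otimes H^{2N+1}(\LL)\neq 0$.

(c) If $X$ is a curve, then $H^*(V,M)\cong H^*_\GF(V,M)\otimes\Sym H_1(X)$, with $H_1(X)$ placed in degree $2$.
\end{theorem}

It follows that the map $H^q_\GF(V,M)\to H^q(V,M)$ is bijective for $q\leq N$. It is bijective for all $q$ and $M$ exactly when $X$ has the homology of a point. Another consequence is that $H^q(V,V)=0$ for every $X$ and every $q$. The higher bundles $\HH^q$ are described in Section 5 by spectral sequences built from configuration spaces of $X$. We do not determine their differentials in general when $N>1$.

The third theorem extends a basic finiteness property of holonomic $D$-modules to representations of $V$. Holonomic and non-resonant modules are defined in Section 2. The holonomic ones include all $AV$-modules that are finitely generated over $A$, and the simple holonomic modules of \cite{BiR}.

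\begin{theorem}\label{thm:ext}
(a) Let $M_1,\dots,M_k$ and $M'_1,\dots,M'_l$ be holonomic $AV$-modules, $k,l\geq0$. Then for every $q$
$$\dim\Ext^q_V(M_1\otimes\dots\otimes M_k,\ M'_1\otimes\dots\otimes M'_l)<\infty .$$

(b) Let $M$ be an $AV$-module which is finitely generated over $A$, let $M'$ be non-resonant, and let $\Diff(M,M')$ be the module of differential operators from $M$ to $M'$. Then there is a spectral sequence
$$E_2^{pq}=H^p_\GF\big(V,\HH^q\otimes_A\Diff(M,M')\big)\ \Longrightarrow\ \Ext_V^{p+q}(M,M').$$
\end{theorem}

All three results rest on a finiteness theorem for the homology of certain graded Lie algebras. For polynomial vector fields on affine space, a result of this kind is due to Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. Like them, we use the fact that a Lie algebra acts trivially on its own homology. Our method is to divide the action on chains of degree $d$ by $d$ and to let $d$ tend to infinity. In the limit vector fields commute, and the Nullstellensatz shows that the complex is exact.

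The paper is organized as follows. Section 2 sets up jets at several points. In Section 3 we prove the finiteness theorem for graded algebras, and in Section 4 we deduce Theorem \ref{thm:fp}. Section 5 treats vector fields that vanish to high order on a finite set. Theorems \ref{thm:coh} and \ref{thm:ext} are proved in Sections 6 and 7.

\section{Jets of vector fields}

Unadorned tensor products are over $\C$. Vector bundles are identified with finitely generated projective modules. We use the language of Rinehart pairs \cite{Ri}, \cite{BI}.

Let $Y\subset X^r$ be a non-empty affine open set consisting of tuples of distinct points, and let $R$ be its algebra of functions. The main case is $Y=X$. The diagonal action of $V$ on $Y$ gives a Rinehart pair $(R,J)$, where $J=R\# V$ is the space $R\otimes V$ with the bracket
$$[f\# u,\,g\# v]=f u(g)\# v-g v(f)\# u+fg\#[u,v].$$
An element of $J$ is a family of vector fields on $X$ parametrized by $y=(y_1,\dots,y_r)\in Y$. For $m\geq0$, let $J_m$ be the ideal of families vanishing to order $m+1$ at each $y_i$, and put $J^m=J/J_m$. As an $R$-module, $J^m$ is the direct sum of the $r$ pullbacks of the bundle of $m$-jets of vector fields. In particular $J^0=\Der R$. Hence $J_m$ is a Lie algebra over $R$ and a projective $R$-module. Its fibre at $y$ is $I_y^{m+1}V$, where $I_y\subset A$ is the ideal of $\{y_1,\dots,y_r\}$.

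By a \emph{$J$-module} we mean an $R$-module with an action of $V$ satisfying the Leibniz rule. It is \emph{differentiable} if some $J_m$ annihilates it. For $Y=X$ these are the $AV$-modules and the differentiable $AV$-modules.

\begin{lemma}\label{lem:proj}
A $J$-module which is finitely generated over $R$ is a vector bundle.
\end{lemma}
\begin{proof}
Its Fitting ideals are stable under $J/J_0=\Der R$, so each of them is $0$ or $R$.
\end{proof}

Grade $\LL=\LL_{-1}\oplus\LL_0\oplus\cdots$ as usual, so that $\LL_0=\gl_N$, and put $\LL_+=\LL_{\geq0}$. An \emph{\'etale chart} is an affine open set $U\subset X$ with an \'etale map $(x_1,\dots,x_N):U\to{\mathbb A}^N$. We write $D(U)$ for its algebra of differential operators. We use the local structure theorem in the following form.

\begin{theorem}[\cite{BI}]\label{thm:BI}
Let $M$ be an $AV$-module annihilated by $J_m$. Its localization $M(U)$ to an \'etale chart is a module over $D(U)\otimes\cU(\LL_+/\LL_{\geq m})$, and the field $f\,\partial/\partial x_i$ acts as
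$$f\frac{\partial}{\partial x_i}\otimes1+\sum_{\alpha\neq0}\frac1{\alpha!}\frac{\partial^\alpha f}{\partial x^\alpha}\otimes X^\alpha\frac{\partial}{\partial X_i}.$$
\end{theorem}

For a $J$-module $M$, the cochain complex $\Hom_\C(\Lambda^*V,M)$ coincides with the complex $\Hom_R(\Lambda^*_RJ,M)$ of the Rinehart pair. If $M$ is differentiable, it contains the subcomplexes $\Hom_R(\Lambda_R^*J^m,M)$ for large $m$, and we put
$$H^*_\GF(V,M)=\varinjlim_m H^*(J^m,M).$$
We extend this definition by direct limits to increasing unions of differentiable modules.

Since $X$ is affine, for $Y=X$ there is an element $h\in J_0$ whose linear part at every point is the Euler vector field. We call it an \emph{Euler element}. For general $Y$, its pullbacks are elements $h_1,\dots,h_r$ of the $r$ summands of $J_0/J_m$. When $m=1$ they are central in $J^1$.

\begin{definition}
(a) A differentiable $AV$-module $M$ is \emph{holonomic} if $X$ is covered by \'etale charts $U$ for which $M(U)$ is a holonomic $D(U)$-module.

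(b) A differentiable $J$-module is \emph{non-resonant} if, for some Euler element, $h_r-j$ acts invertibly on it for all integers $j\geq0$.
\end{definition}

For example, on tensor fields with $a$ vector indices and $a'$ covector indices, $h$ acts by $a'-a$. This module is non-resonant when $a>a'$.

\begin{lemma}\label{lem:nonres}
If $M$ is non-resonant, then $H^*_\GF(V,M)=0$.
\end{lemma}
\begin{proof}
The operator $\ad h_r$ on $J^m$ is $R$-linear. It preserves a finite filtration by subbundles and acts on the quotients by non-negative integers. So $h_r$ acts invertibly on $\Hom_R(\Lambda^*_RJ^m,M)$. By Cartan's formula this action is homotopic to zero.
\end{proof}

\section{Graded Rinehart pairs}

Let $B=\bigoplus_{d\geq0}B_d$ be a finitely generated commutative graded algebra with $B_0=\C$. It need not be reduced. Let $E$ be the derivation which acts on $B_d$ by $d$. Let $(B,\n)$ be a graded Rinehart pair such that $\n=\bigoplus_{d\geq1}\n_d$ is a finitely generated $B$-module. We call the pair \emph{radial} if for every closed point $p\in\Spec B$ there is $x\in\n$ with
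$$x(f)(p)=E(f)(p)\quad\text{for all } f\in B.$$

\begin{theorem}\label{thm:graded}
If $(B,\n)$ is radial, then $\dim H_k(\n)<\infty$ for all $k$.
\end{theorem}

Fix homogeneous generators $y_1,\dots,y_s$ of $B$, of degrees $w_1,\dots,w_s>0$. A \emph{weighted norm} on a graded space is a norm of the form $\|\sum c_ie_i\|=\sum|c_i|\,\|e_i\|$ for a homogeneous basis $\{e_i\}$. We say that a homogeneous operator is $O(d^a)$ if its norm on the component of degree $d\geq1$ is at most $Cd^a$. The letter $C$ denotes constants independent of the degrees.

\begin{lemma}\label{lem:norm}
There are a weighted norm on $\n$ and operators $\delta_j$ on $\n$ of degrees $-w_j$ such that

(1) $y_j=O(1)$, $\delta_j=O(d)$, and $\|[x,x']\|\leq C(d+d')\|x\|\|x'\|$ for $x\in\n_d$, $x'\in\n_{d'}$;

(2) $[\delta_i,y_j]=O(1)$ and $[\delta_i,\delta_j]=O(d)$;

(3) $\sum_jw_jy_j\delta_j=d+O(1)$, and $\ad x=\sum_jx(y_j)\delta_j+O(1)$ for each fixed homogeneous $x\in\n$.
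\end{lemma}
\begin{proof}
We use division with bounds, in the manner of Grauert and Hironaka. Write $\n$ as a quotient $\pi:G\to\n$ of a graded free module over $\C[y_1,\dots,y_s]$ with a finite basis $g_1,g_2,\dots$. Order the monomials $y^\alpha g_i$ lexicographically, comparing the indices $i$ first. Let $\{n_a\}$ be a finite homogeneous Gr\"obner basis of $\ker\pi$.

Put $\|y^\alpha\|=\rho^\alpha$ and $\|y^\alpha g_i\|=\rho^\alpha\lambda_i$. Choosing $\rho_1\gg\dots\gg\rho_s\gg1$ and then $\lambda_1\gg\lambda_2\gg\cdots$, we arrange that the leading term of each $n_a$ has at least twice the norm of the sum of its other terms. Identify $\n$ with the span of the standard monomials, so that $\pi$ becomes the remainder of division.

A step of the division algorithm which cancels a term $\tau$ lowers the norm by at least $\|\tau\|/2$. Hence every $u\in G$ can be written as
$$u=\pi u+\sum_aq_an_a,\qquad \|\pi u\|\leq\|u\|,\qquad \sum_a\|q_a\|\leq C\|u\|.$$
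Let $\partial_j$ act on $G$ by differentiating the coefficients in $y_j$. Then $\partial_j=O(d)$. Define $\delta_j$ as the restriction of $\pi\partial_j$ to $\n$. If $u\in\ker\pi$, then $\pi\partial_ju=\pi\sum q_a\partial_jn_a$ has norm at most $C\|u\|$. Applying this to $\pi u-u$ for arbitrary $u\in G$, we get
$$\delta_j\pi=\pi\partial_j+O(1),\qquad y_j\pi=\pi y_j .$$
Now (2) follows from the commutation relations between $y_i$ and $\partial_j$ on $G$. Part (3) follows from Euler's identity and from $[x,fg_i]=x(f)g_i+f[x,g_i]$. It is enough to check the bound for the bracket on monomials, where it follows from
$$[y^\alpha g_i,y^\beta g_j]=y^{\alpha+\beta}[g_i,g_j]+y^\alpha g_i(y^\beta)g_j-y^\beta g_j(y^\alpha)g_i .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Give $\n^{\otimes k}$ the weighted norm defined by the product basis and the product weights. Let $\cT_k$ be the space of bounded sequences $(t_d)_{d\geq1}$ with $t_d\in(\n^{\otimes k})_d$, modulo the sequences that tend to zero. Let $\cC_k\subset\cT_k$ be its alternating part. Note that $\cC_0=0$.

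A homogeneous operator which is $O(1)$ acts on these spaces. An operator which is $O(d)$ acts after division by $d$, and the result does not change if we divide by $d+c$ instead. By Lemma \ref{lem:norm}(1) the Chevalley--Eilenberg differential $\partial$ is $O(d)$, so $\partial/d$ makes $\cC_*$ a complex. For homogeneous $x\in\n$, let $\bar x$ be the operator on $\cT_k$ given by the adjoint action of $x$ divided by $d$. Extend this notation linearly to all $x\in\n$. Exterior multiplication by a homogeneous $x$ is $O(1)$. So by Cartan's formula $\bar x$ is an endomorphism of the complex $\cC_*$ which is homotopic to zero.

Let $y_j^{(i)}$ and $\delta_j^{(i)}$ denote operators acting on the $i$-th tensor factor, and put $\eta_j^{(i)}=\delta_j^{(i)}/d$, where $d$ is the total degree. By Lemma \ref{lem:norm}, these operators make $\cT_k$ a module over the commutative algebra
$$O_k=B^{\otimes k}\big[\eta^{(i)}_j\big]\Big/\Big(\sum_{i,j}w_jy_j^{(i)}\eta_j^{(i)}-1\Big),$$
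and $\bar x$ acts as the element $\sum_{i,j}x(y_j)^{(i)}\eta_j^{(i)}$.

We claim that these elements generate the unit ideal of $O_k$. Take a closed point of $\Spec O_k$, lying over points $p_1,\dots,p_k$ of $\Spec B$. The pair is radial, $\n$ is a $B$-module, and $B$ separates points. So there is one $x\in\n$ which agrees with $E$ at all of $p_1,\dots,p_k$. At the chosen point, $\bar x$ takes the value $\sum w_jy_j^{(i)}\eta_j^{(i)}=1$. The claim follows from the Nullstellensatz.

Fix $k\geq1$, and choose $x_1,\dots,x_t\in\n$ such that the $\bar x_a$ generate the unit ideal in each of $O_1,\dots,O_k$. Then for $j\leq k$ the Koszul complex of the commuting operators $\bar x_1,\dots,\bar x_t$ is exact on $\cT_j$, and hence on its direct summand $\cC_j$. Let $\mathcal Z_j\subset\cC_j$ be the space of cycles. Assume by induction that $\cC_*$ is exact in degrees less than $k$. The exact sequences
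$$0\to\mathcal Z_j\to\cC_j\to\mathcal Z_{j-1}\to0,\qquad 1\leq j\leq k,$$
show that the Koszul complex is exact on $\mathcal Z_k$ too. In particular $\mathcal Z_k=\sum_a\bar x_a\mathcal Z_k$. The right hand side consists of boundaries, because each $\bar x_a$ is homotopic to zero. Thus $\cC_*$ is exact.

Finally, suppose that $H_k(\n)_d\neq0$ for infinitely many $d$. For each such $d$ choose a cycle $z_d$ of norm $1$ at distance $1$ from the space of boundaries, and put $z_d=0$ for the other $d$. Then $(z_d)$ is a cycle in $\cC_k$ which is not a boundary, a contradiction. Since each $H_k(\n)_d$ is finite-dimensional, the theorem follows.
\end{proof}

\section{Finite presentation}

Take the closure of $X$ in a projective space and apply Hironaka's theorem, blowing up centres outside $X$. We obtain a smooth projective variety $\bar X\supset X$ whose boundary $\bigcup\Theta_i$ is a divisor with simple normal crossings. It carries an ample divisor $\Theta=\sum a_i\Theta_i$ with all $a_i>0$: add a relatively ample divisor supported on the boundary to a large multiple of the pullback of the hyperplane at infinity.

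Let $T_{\log}$ be the bundle of vector fields on $\bar X$ tangent to all $\Theta_i$. Put
$$A_d=H^0(\bar X,{\mathcal O}(d\Theta)),\qquad V_d=H^0(\bar X,T_{\log}(d\Theta)).$$
These are exhaustive filtrations of $A$ and $V$ by finite-dimensional spaces. Since $T_{\log}$ preserves each ${\mathcal O}(d\Theta)$, we have $V_d(A_e)\subset A_{d+e}$ and $[V_d,V_e]\subset V_{d+e}$. For $d_0\geq1$ put
$$B=\bigoplus_{d\geq0}A_d/A_{d-1},\qquad \n(d_0)=\bigoplus_{d>d_0}V_d/V_{d-1}.$$
Because $\Theta$ is ample, $B$ is a finitely generated algebra and $\n(d_0)$ is a finitely generated $B$-module.

\begin{lemma}\label{lem:radial}
The pair $(B,\n(d_0))$ is radial. Hence each $H_k(\n(d_0))$ is finite-dimensional.
\end{lemma}
\begin{proof}
At the vertex of $\Spec B$ we take $x=0$. Any other closed point has the form $f\mapsto(\sigma^ef)(p)$ for $f\in A_e$, where $p$ is a boundary point and $\sigma$ is a local equation of $\Theta$ at $p$. Say $p\in\Theta_1$, and choose local coordinates adapted to the boundary with $\Theta_1=\{z_1=0\}$.

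For large $d$ the bundle $T_{\log}(d\Theta)$ is generated by global sections. So there is $v\in V_d$ such that $\xi=\sigma^dv$ has the value $z_1\partial/\partial z_1$ in the fibre of $T_{\log}$ at $p$. Then $\xi$ vanishes at $p$ as an ordinary vector field, and $(\xi(\sigma)/\sigma)(p)=a_1$. For $f=\sigma^{-e}g\in A_e$ we get
$$\big(\sigma^{d+e}v(f)\big)(p)=\big(\xi(g)-e\,g\,\xi(\sigma)/\sigma\big)(p)=-a_1e\,g(p).$$
So the class of $-v/a_1$ agrees with $E$ at the given point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Let $L\subset V$ be a subalgebra of finite codimension. Filter it by $L_0=0$ and $L_d=L\cap V_d$ for $d\geq1$. Choose $d_0$ with $L+V_{d_0}=V$. Then the positively graded Lie algebra $\gr L$ contains $\n(d_0)$ as an ideal of finite codimension. By Lemma \ref{lem:radial} and the Hochschild--Serre spectral sequence, all $H_k(\gr L)$ are finite-dimensional.

The minimal graded free resolution of $\C$ over $\cU(\gr L)=\gr\cU(L)$ has terms $\cU(\gr L)\otimes H_k(\gr L)$. The filtration of $\cU(L)$ is non-negative and exhaustive, so this resolution lifts to a free resolution over $\cU(L)$ with the same ranks. Thus $L$ is of type $FP_\infty$.

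Next, $\gr L$ has a homogeneous presentation with $\dim H_1(\gr L)$ generators and $\dim H_2(\gr L)$ relations. Lift the generators to $L$. We get a map $\varphi$ to $L$ from a finitely generated free Lie algebra, filtered by weight. Since $\gr\varphi$ is surjective, $\varphi$ is surjective and $\gr\ker\varphi=\ker\gr\varphi$. Lift the relations to $\ker\varphi$. By induction on the weight, they generate it as an ideal.
\end{proof}

In particular, the algebra $A\#\cU(V)$ is finitely presented, and $H^*(V,-)$ commutes with filtered direct limits. We also need a version with parameters. In the notation of Section 2, let $H_q(J_m)$ be the homology of $J_m$ as a Lie algebra over $R$. It is a $J$-module annihilated by $J_m$.

\begin{proposition}\label{prop:family}
Each $H_q(J_m)$ is a vector bundle on $Y$, with fibre $H_q(I_y^{m+1}V)$ at $y$. If $J_m$ acts trivially on an $R$-module $M$, then
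$$H^q(J_m,M)=\Hom_R(H_q(J_m),M),\qquad H_q(J_m,M)=H_q(J_m)\otimes_RM.$$
\end{proposition}
\begin{proof}
Choose $d_0$ such that $R\otimes V_{d_0}\to J^m$ is surjective. Filter $J_m$ by $J_m\cap(R\otimes V_d)$ for $d\geq d_0$, and by $0$ for $d<d_0$. Then $\gr J_m$ contains the ideal $R\otimes\n(d_0)$, and the quotient is a vector bundle. By Lemma \ref{lem:radial} and Hochschild--Serre, $H_q(\gr J_m)$ is finitely generated over $R$. So is its subquotient $\gr H_q(J_m)$, and hence so is $H_q(J_m)$. By Lemma \ref{lem:proj} it is a vector bundle.

Now $\Lambda^*_RJ_m$ is a complex of projective modules in non-negative degrees with projective homology. Such a complex splits, which gives the remaining assertions.
\end{proof}

\section{The diagonal filtration}

Fix a finite, possibly empty, set $S\subset X$ with ideal $I$, and put
$$H^q_S=\varinjlim_m H^q(I^mV).$$
We study these groups with the diagonal filtration of Gelfand and Fuks \cite{GF}, \cite{Fu}. For empty $S$ its algebraic counterpart is treated in \cite{HK}.

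Let $\bar H=\bigoplus_{j>0}H^j(\LL)$. We use the following theorem of Gelfand and Fuks \cite{Fu}: the space $\bar H$ is finite-dimensional, vanishes in degrees $j\leq2N$, and is non-zero in degree $2N+1$. By Cartan's formula, $GL_N$ acts trivially on $H_*(\LL)$, and the components of non-zero weight of the complex $\Lambda^*\LL$ are exact.

Let $Z_k\subset X^k$ be the set of tuples which have two equal coordinates or a coordinate in $S$.

\begin{theorem}\label{thm:diag}
The space $\bigoplus_{q>0}H^q_S$ is the cohomology of a complex of $V$-modules with a filtration $0=F_0\subset F_1\subset\cdots$, which is finite and exhaustive in each degree. For each $k\geq1$ there is a spectral sequence
$$E_2=\big(H_*(X^k,Z_k)\otimes\bar H^{\otimes k}\big)_{\fS_k}\ \Longrightarrow\ H^*(F_k/F_{k-1}).$$
Here $H_i(X^k,Z_k)$ is placed in degree $-i$, and the differential $d_l$ lowers $i$ by $l$. The construction is natural for inclusions of the sets $S$.
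\end{theorem}

We begin with supports. Let $P$ be a vector bundle on an affine variety, and let $P^*=\Hom_\C(P,\C)$. For a closed set $Z$ with ideal $\fa$, let $P^*_Z$ be the space of functionals that vanish on $\fa^mP$ for some $m$. We say that they are \emph{supported on $Z$}. We have
\begin{equation}\label{eq:supp}
P^*_{Z\cap Z'}=P^*_Z\cap P^*_{Z'},\qquad P^*_{Z\cup Z'}=P^*_Z+P^*_{Z'}.
\end{equation}
The first equality is clear. The second holds because $\fa^lP\cap\fa'^{\,l}P\subset(\fa\fa')^mP$ for $l\gg m$, by the Artin--Rees lemma.

For vector bundles $P_1,\dots,P_k$ on $X$ put
$$\Phi(P_1,\dots,P_k)=P^*/P^*_{Z_k},\qquad P=P_1\otimes\dots\otimes P_k .$$
This is an additive functor of each argument, not only for $A$-linear maps but for differential operators. It therefore extends to direct summands cut out by idempotent differential operators. For a complex $Q$ of such objects we write $\Phi_k(Q)$ for the total complex $\Phi(Q,\dots,Q)$. Let $\Omega^\bullet$ be the algebraic de Rham complex of $X$.

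\begin{lemma}\label{lem:dR}
The cohomology of $\Phi_k(\Omega^\bullet)$ in degree $-i$ is $H_i(X^k,Z_k)$. In particular this group vanishes for $i>Nk$.
\end{lemma}
\begin{proof}
For a closed set $Z\subset X^k$ with ideal $\fa$, consider the tower of complexes $\Omega^\bullet(X^k)/\fa^{m-\bullet}\Omega^\bullet(X^k)$. If $Z$ is smooth, its cohomology is pro-isomorphic to the de Rham cohomology of $Z$, by the formal Poincar\'e lemma. By Artin--Rees, these towers satisfy Mayer--Vietoris in $Z$. The components of $Z_k$ and all their intersections are smooth. So for $Z=Z_k$ the cohomology tower is pro-isomorphic to a finite-dimensional space.

This space is the cohomology of the completion of $\Omega^\bullet(X^k)$ along $Z_k$. By the comparison theorem of Grothendieck and Hartshorne \cite[Chapter IV]{Ha} it is $H^*(Z_k)$, compatibly with restriction from $H^*(X^k)$. Dualizing, we see that the inclusion $\Omega^\bullet(X^k)^*_{Z_k}\subset\Omega^\bullet(X^k)^*$ induces the natural map $H_*(Z_k)\to H_*(X^k)$. The lemma follows.
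\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
\emph{Step 1: the filtration.} For $q\geq1$, let $\Sigma^q_k\subset X^q$ be the set of tuples which have a coordinate in $S$ or at most $k$ distinct coordinates. Regard $V^{\otimes q}$ as a vector bundle on $X^q$. Since the bracket is a bidifferential operator, the cochains supported on the sets $\Sigma^q_k$ form a $V$-stable subcomplex $\tilde F_k$ of $C^{>0}(V)$. A cochain lies in $\tilde F_0$ exactly when it vanishes on some $(I^mV)^{\otimes q}$. Hence
$$\varinjlim_mC^{>0}(I^mV)=C^{>0}(V)/\tilde F_0 .$$
Put $F_k=\tilde F_k/\tilde F_0$. In degrees $q\leq k$ this is the whole complex.

Let $Q=\Lambda^{>0}V$ be the reduced chain complex. Say that a $q$-chain has weight at least $j-q$ if it vanishes to order $j$ on the small diagonal of $X^q$. The differential preserves this decreasing filtration. Let $Q_w$ be the quotient of $Q$ by the chains of weight greater than $w$. Its terms are alternating parts of vector bundles on $X$, on which the symmetric groups act by differential operators. So $\Phi_k(Q_w)$ is defined.

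The set $\Sigma_k^q$ is the union of $\Sigma^q_{k-1}$ and the diagonals $\Delta_\pi\cong X^k$, where $\pi$ runs over the partitions of $\{1,\dots,q\}$ into $k$ blocks. Two different $\Delta_\pi$ meet inside $\Sigma_{k-1}^q$, and $\Delta_\pi\cap\Sigma^q_{k-1}$ corresponds to $Z_k$. For $P=V^{\otimes q}$, formulas \eqref{eq:supp} give
$$P^*_{\Sigma^q_k}\big/P^*_{\Sigma^q_{k-1}}=\bigoplus_\pi P^*_{\Delta_\pi}\big/P^*_{\Delta_\pi\cap\Sigma^q_{k-1}} .$$
Take alternating parts. We find that the chain map dual to the comultiplication $Q\to Q^{\otimes k}$ induces an isomorphism
\begin{equation}\label{eq:gr}
\Big(\varinjlim_w\Phi_k(Q_w)\Big)_{\fS_k}\cong F_k/F_{k-1}.
\end{equation}

\emph{Step 2: adding a base point.} Let $Q'=\Omega^\bullet\otimes Q$, with $\Omega^i\otimes\Lambda^qV$ in homological degree $q-i$. Say that an element of this space has weight at least $i+j-q$ if it vanishes to order $j$ on the small diagonal of $X\times X^q$. Define $Q'_w$ as before. The map $c\mapsto1\otimes c$ gives a filtered chain map $Q_w\to Q'_w$.

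The associated graded complexes are $A$-linear complexes of vector bundles. To describe them in an \'etale chart, expand in Taylor series at the base point, that is, at the first coordinate of $X\times X^q$. The fibre of $\gr Q'$ becomes $\Lambda^\bullet\LL_{-1}^*\otimes\Lambda^{>0}\LL$, the cochain complex of the abelian Lie algebra $\LL_{-1}$ with coefficients in the complex $\Lambda^{>0}\LL$. The fibre of $\gr Q$ is the subcomplex of $\LL_{-1}$-invariants in $\Lambda^{>0}\LL$, namely the tensors that depend only on the differences of the $q$ points.

For $q\geq1$, the space $\LL^{\otimes q}$ is the tensor product of its invariants with the polynomials in the first point. By the Poincar\'e lemma, $\gr Q\to\gr Q'$ is a quasi-isomorphism in each weight. It is therefore an $A$-linear homotopy equivalence, and such maps are preserved by $\Phi$. The filtrations on $Q_w$ and $Q'_w$ are finite in each degree, and are split before alternating parts are taken. We conclude that $\Phi_k(Q'_w)\to\Phi_k(Q_w)$ is a quasi-isomorphism.

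\emph{Step 3: the spectral sequence.} Let $w\geq N$, and filter $Q'_w$ by the degree $i$ of forms. The $i$-th quotient is an $A$-linear complex of vector bundles. In a chart it is $\Omega^i$ tensored with the part of $\Lambda^{>0}\LL$ of weight at most $w-i$. Only weight zero contributes to homology, and $GL_N$ acts trivially there. So the homology is $\Omega^i\otimes H_{>0}(\LL)$, independently of the chart.

The next differential is the de Rham differential on the first factor. Indeed, differentiation in the base point sends a constant cycle $c\in\Lambda^q\LL$ to $-\sum_adx_a\otimes(\partial/\partial X_a)\cdot c$, and each $(\partial/\partial X_a)\cdot c$ is a boundary.

The spectral sequence of $\Phi_k(Q'_w)$ for the total degree of forms therefore has $E_1=\Phi_k(\Omega^\bullet)\otimes\bar H^{\otimes k}$ for all $w\geq N$. Now apply Lemma \ref{lem:dR} and \eqref{eq:gr}.
\end{proof}

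\begin{corollary}\label{cor:fibre}
(1) Each $H^q_S$ is finite-dimensional, and $V$ acts on it trivially.

\noindent Suppose now that $S$ is one point.

(2) If $X$ has the homology of a point, then $H^q_S=0$ for $q>0$.

(3) Otherwise, with $b$ as in Theorem \ref{thm:coh}, we have $H^q_S=0$ for $0<q\leq2N-b$, and $H_S^{2N+1-b}\cong H_b(X)\otimes H^{2N+1}(\LL)$.

(4) If $N=1$, then $H^{2k+1}_S=0$ and $H^{2k}_S\cong\Sym^kH_1(X)$, and the restriction $H^{2k}(V)\to H^{2k}_S$ is an isomorphism.
\end{corollary}
\begin{proof}
(1) Finite-dimensionality follows from Theorem \ref{thm:diag}. The Lie algebra $V$ is simple \cite{J} and infinite-dimensional, so its finite-dimensional modules are trivial.

(2) Every intersection of components of $Z_k$ is isomorphic to a power of $X$, possibly a point. So $Z_k$ has the homology of a point, and $H_*(X^k,Z_k)=0$.

(3) The cohomology of $F_k/F_{k-1}$ lies in degrees at least $k(2N+1)-Nk=k(N+1)$. So in degrees up to $2N+1$ only $F_1$ contributes. In its spectral sequence the only term of lowest degree is $H_b(X)\otimes H^{2N+1}(\LL)$. The differentials leaving this term lower the degree in $\bar H$, so they vanish.

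(4) For $N=1$ the space $\bar H$ is a line in degree $3$ \cite{Fu}. So only the sign component of $H_*(X^k,Z_k)$ contributes. Every point of a diagonal is fixed by a transposition. An equivariant triangulation therefore shows that this sign component is the same as for the pair $(X,S)^k$. By the K\"unneth formula, $H^*(F_k/F_{k-1})$ is the $k$-th graded symmetric power of $H_*(X,S)\otimes\bar H$.

If $S$ is a point, we get $\Sym^kH_1(X)$ in degree $2k$. If $S$ is empty, we get the same space in degree $2k$ and one more term in degree $2k+1$. In both cases the spectral sequence of the filtration $F$ degenerates, because its differentials raise the degree and lower $k$. Naturality in $S$ gives the last assertion.
\end{proof}

\section{Cohomology of $AV$-modules}

We return to the setting of Section 2 and define the $J$-modules
$$\HH^q=\varinjlim_m\Hom_R(H_q(J_m),R).$$

\begin{theorem}\label{thm:ss}
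Each $\HH^q$ is a vector bundle on $Y$ with a flat connection. Its fibre at $y$ is $H^q_S$, where $S=\{y_1,\dots,y_r\}$. For every differentiable $J$-module $M$, and for every increasing union of such modules, there is a natural spectral sequence
$$E_2^{pq}=H^p_\GF(V,\HH^q\otimes_RM)\ \Longrightarrow\ H^{p+q}(V,M).$$
\end{theorem}
\begin{proof}
The fibre is given by Proposition \ref{prop:family}. By Lemma \ref{lem:proj}, the images in $\HH^q$ of the terms of the direct system are vector bundles, and each is a subbundle of the next. Their ranks are bounded by $\dim H^q_S$, which is finite by Corollary \ref{cor:fibre}(1). So they stabilize, and $\HH^q$ is a vector bundle. By the same corollary $J_0$ acts by zero on every fibre. Hence $\HH^q$ is a module over $J/J_0=\Der R$, which means that it has a flat connection.

Let $M$ be differentiable and let $m$ be large. The extension $0\to J_m\to J\to J^m\to0$ splits over $R$. By Proposition \ref{prop:family}, its Hochschild--Serre spectral sequence is
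$$E_2^{pq}=H^p\big(J^m,\ \Hom_R(H_q(J_m),R)\otimes_RM\big)\ \Longrightarrow\ H^{p+q}(V,M).$$
These first quadrant spectral sequences form a direct system in $m$. Each $\Lambda^p_RJ^m$ is a vector bundle, so cochains of $J^m$ commute with direct limits of coefficients. The limit is therefore the required spectral sequence. The case of increasing unions follows, since $H^*(V,-)$ commutes with them by Theorem \ref{thm:fp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
Take $Y=X$ in Theorem \ref{thm:ss}. Parts (a) and (b) are Corollary \ref{cor:fibre}(2) and (3).

Let $X$ be a curve. A class in $H^{2k}(V)$ restricts to a horizontal section of $\HH^{2k}$, and by Corollary \ref{cor:fibre}(4) this gives $\HH^*\cong A\otimes H^{\mathrm{even}}(V)$. Choose cocycles representing a basis of $H^{\mathrm{even}}(V)$. Multiplication by them defines chain maps
$$\Hom_A(\Lambda_A^*J^m,M)\otimes H^{\mathrm{even}}(V)\longrightarrow\Hom_\C(\Lambda^*V,M).$$
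Filter the source by the degree of the first factor, and the target by the Hochschild--Serre filtration. The maps respect these filtrations, and in the limit over $m$ they induce an isomorphism on $E_2$. This proves (c).
\end{proof}

\begin{corollary}
The map $H^q_\GF(V,M)\to H^q(V,M)$ is bijective for all differentiable $AV$-modules $M$ and all $q\leq N$. It is bijective for all such $M$ and all $q$ if and only if $X$ has the homology of a point.
\end{corollary}
\begin{proof}
Only the necessity of the last condition needs proof. In case (b) of Theorem \ref{thm:coh}, put $c=2N+1-b$. There is an exact sequence
$$H^c_\GF(V,M)\to H^c(V,M)\to(\HH^c\otimes_AM)^V\to H^{c+1}_\GF(V,M)\to H^{c+1}(V,M).$$
For $M=\Hom_A(\HH^c,A)$ the middle term is non-zero, so the two outer maps cannot both be bijective.
\end{proof}

\begin{corollary}\label{cor:vanish}
If $M$ is a non-resonant $J$-module, then $H^*(V,M)=0$. In particular $H^q(V,V)=0$ for all $q$.
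\end{corollary}
\begin{proof}
Since $h_r$ acts by zero on $\HH^q$, the modules $\HH^q\otimes_RM$ are non-resonant. Apply Lemma \ref{lem:nonres} and Theorem \ref{thm:ss}.
\end{proof}

\section{Extensions}

We use the following facts about algebraic $D$-modules \cite[Chapters 1 and 3]{HTT}. Direct images, inverse images and tensor products have finite cohomological amplitude and preserve holonomicity. Ext groups between holonomic modules on a smooth affine variety are finite-dimensional. For a smooth closed subvariety with embedding $i$ and open complement $j$, there is a distinguished triangle $i_*i^!\cK\to\cK\to j_*j^*\cK$, where $i^!$ is derived restriction up to a shift.

\begin{proof}[Proof of Theorem \ref{thm:ext}(a)]
\emph{Step 1: reduction to charts.} A holonomic $AV$-module $M$ has a finite \v Cech resolution by direct sums of $V$-modules $M(U)$, where $U$ is an \'etale chart and $M(U)$ is holonomic over $D(U)$. Apply Theorem \ref{thm:BI} and refine the socle filtration of this $D(U)$-module. We get a finite filtration of $M(U)$ with quotients $\cM\otimes W$, where $\cM$ is a holonomic $D(U)$-module and $W$ is a simple finite-dimensional $\LL_+/\LL_{\geq m}$-module. Such a $W$ is a simple $\gl_N$-module. So we may replace each $M_i$ and each $M'_j$ by a module of this form.

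Let $U'$ be the product of the charts used for the $M_i$, and let $U''$ be the product of those used for the $M'_j$. Put $\mathbf U=U'\times U''\subset X^{k+l}$. Then
$$\Hom_\C\Big(\bigotimes M_i,\ \bigotimes M'_j\Big)=\Hom_\C(\cM',\cM'')\otimes W,$$
where $\cM'$ and $\cM''$ are holonomic modules on $U'$ and $U''$, and $W$ is a tensor product of $k+l$ simple $\gl_N$-modules. Taking formal adjoints in the given coordinates, we identify $D(U')^{\mathrm{op}}\otimes D(U'')$ with $D(\mathbf U)$. Then $V$ acts on the displayed space through a homomorphism
$$\cU(V)\to\cE=D(\mathbf U)\otimes\End W .$$
The image of $v\in V$ is its diagonal action on $\mathbf U$ plus terms of order zero. These terms involve only the first derivatives of $v$ at the $k+l$ points.

Let $\cK=\cE\otimes\Lambda^*V$ be the chain complex of $V$ with coefficients in the right module $\cE$. This is a complex of free left $\cE$-modules. The Ext groups in question are the cohomology of
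\begin{equation}\label{eq:hom}
\Hom_\cE\big(\cK,\ \Hom_\C(\cM',\cM'')\otimes W\big).
\end{equation}

\emph{Step 2: the homology of $\cK$ is holonomic.} Stratify $\mathbf U$ according to which coordinates coincide. By the facts recalled above, it is enough to show that the restriction of $\cK$ to each stratum has ${\mathcal O}$-coherent homology.

An affine open subset $Y$ of a stratum is a set of the kind considered in Section 2, where $r$ is the number of distinct coordinates. The restriction of $\cK$ to $Y$ computes $H_*(R\otimes V,\mathcal F)$. Here $\mathcal F=R\otimes_{{\mathcal O}(\mathbf U)}\cE$, and $R\otimes V$ carries the $R$-linear bracket. This Lie algebra contains $J_0$ as a subalgebra, and the quotient $T$ is a vector bundle. The Hochschild--Serre spectral sequence of this subalgebra has terms $H_q(J_0,\Lambda^pT\otimes_R\mathcal F)$. We show that they are finitely generated over $R$.

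The filtration of $\mathcal F$ by the order of operators is stable under $J_0$. Its quotients are the vector bundles
$$\mathcal F_j=\Sym^j(T_{\mathbf U}|_Y)\otimes\End W,\qquad j\geq0 .$$
The ideal $J_1$ acts trivially on $T$ and on each $\mathcal F_j$. By Proposition \ref{prop:family} there is a spectral sequence
$$H_a\big(J_0/J_1,\ H_{a'}(J_1)\otimes_R\Lambda^pT\otimes_R\mathcal F_j\big)\ \Longrightarrow\ H_{a+a'}(J_0,\Lambda^pT\otimes_R\mathcal F_j)$$
with finitely generated terms. The central element $h_1+\dots+h_r$ of $J_0/J_1$ acts on these terms by zero. On the other hand, it acts on $\Lambda^pT$ by a scalar, and on $\mathcal F_j$ by $j$ plus a constant. Its characteristic polynomial on $H_{a'}(J_1)$ has constant coefficients, because it commutes with $J^1$. So for fixed $p$ and $a'$ it acts invertibly once $j$ is large, and the corresponding terms vanish.

Thus, for fixed $p$ and $q$, the modules $H_q(J_0,\Lambda^pT\otimes_R\mathcal F_j)$ are finitely generated and vanish for almost all $j$. Hence $H_q(J_0,\Lambda^pT\otimes_R\mathcal F)$ is finitely generated, as required.

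\emph{Step 3: conclusion.} By Morita equivalence $H_q(\cK)=\cK_q\otimes W$, where $\cK_q$ is a holonomic $D(\mathbf U)$-module. The cohomology of \eqref{eq:hom} is the limit of a first quadrant spectral sequence with terms
$$\Ext^p_{D(\mathbf U)}\big(\cK_q,\Hom_\C(\cM',\cM'')\big)=\Ext^p_{D(U'')}\big(\cK_q\otimes^L_{D(U')}\cM',\ \cM''\big).$$
Up to a shift, $\cK_q\otimes^L_{D(U')}\cM'$ is the direct image to $U''$ of the tensor product of $\cK_q$ with the inverse image of $\cM'$. It is therefore a bounded complex with holonomic cohomology, and all the displayed terms are finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}(b)]
The module $M$ is differentiable by \cite{BoR}, and it is a vector bundle by Lemma \ref{lem:proj}. The space $P=\Hom_\C(M,M')$ has two commuting $AV$-module structures, one from $M$ and one from $M'$. Both are differentiable. For the first one, note that $\sum f_i\# v_i$ acts by composition with $-\sum f_i\# v_i-\sum v_i(f_i)$, and that the second sum vanishes on $J_1$. We have $\Ext^*_V(M,M')=H^*(V,P)$ for the diagonal action.

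Let $\Delta\subset A\otimes A$ be the ideal of the diagonal. For $0\neq f\in\Delta$, the localization $P_f$ is a non-resonant $J$-module on $Y=\{f\neq0\}\subset X^2$. So $H^*(V,P_f)=0$ by Corollary \ref{cor:vanish}. Choose generators $f_i$ of $\Delta$. It follows that the complex of $V$-modules
$$P\to\bigoplus_iP_{f_i}\to\bigoplus_{i<j}P_{f_if_j}\to\cdots$$
has hypercohomology $H^*(V,P)$. The cohomology of this complex is the local cohomology
$$\varinjlim_m\Ext^i_{A\otimes A}\big((A\otimes A)/\Delta^m,\,P\big)=\varinjlim_m\Ext^i_A\big((A\otimes A)/\Delta^m\otimes_AM,\ M'\big).$$
The jet modules of $M$ are projective. So this limit is $\Diff(M,M')$ for $i=0$ and vanishes for $i>0$. Hence
$$\Ext_V^*(M,M')=H^*(V,\Diff(M,M')).$$
Let $A$ act on $\Diff(M,M')$ through $M'$. The operators of order less than $m$ form the $AV$-module $\Hom_A((A\otimes A)/\Delta^m\otimes_AM,\,M')$, which is differentiable because both arguments are. Theorem \ref{thm:ss} applies to the union of these modules and completes the proof.
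\end{proof}

\end{document}
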